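\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}^n_+}
\DeclareMathOperator{\dv}{div}

\title{\bf\Large A short proof of the large time decay estimates\\
for the viscous Boussinesq system in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Schonbek found decay rates for weak solutions and for small strong
solutions of the viscous Boussinesq system in $\Rp$, $n\ge3$. We give a short
proof of all their theorems. For weak solutions, the rates come from one Gronwall
inequality for the first vertical moment of the temperature. Strong solutions are
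constructed for complex times, and then Cauchy's formula and the stationary Stokes
estimate bound every derivative by the solution itself. The argument also removes
the $\epsilon$-losses from the known rates and covers derivatives of all orders.
\end{abstract}

{\let\thefootnote\relax\footnotetext{Mathematics Subject Classification 35Q35, 76D05, 35B40}}

\section{Introduction and main results}

A viscous, heat conducting fluid fills the half space
$\Rp=\{x=(x',x_n):x_n>0\}$, $n\ge3$, and is driven by buoyancy. In the Boussinesq
approximation, with the physical constants set equal to one, its velocity $u$,
temperature $\theta$ and pressure $p$ obey
\begin{equation}\label{B}
\left\{
\begin{array}{ll}
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0&\text{in }\Rp\times(0,\infty),\\
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=\theta e_n,\quad \dv u=0
&\text{in }\Rp\times(0,\infty),\\
u=0,\quad\theta=0&\text{on }\partial\Rp\times(0,\infty),\\
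u(0)=a,\quad\theta(0)=b&\text{in }\Rp,
\end{array}\right.
\end{equation}
where $e_n=(0,\dots,0,1)$.

For $b=0$ this is the Navier--Stokes system. Its energy decay was obtained by
Schonbek \cite{Sc} and Wiegner \cite{Wi} in the whole space, and by Borchers and
Miyakawa \cite{BM} in the half space. The $L^q$ theory goes back to Kato
\cite{Ka}; for the half space see \cite{FM,Han} and the recent paper \cite{LWX}.
For the Boussinesq system in $\mathbb R^3$, Brandolese and Schonbek \cite{BrS}
showed that the energy can grow when $\int b\ne0$. A shorter proof is due to
Brandolese and Mouzouni \cite{BrM}, and higher derivatives are treated by Weng
\cite{We}.

Problem \eqref{B} was studied by Han and Schonbek \cite{HS}, who showed that in the
half space no condition on $\int b$ is needed for decay. We know of no other proof
of their results. Our aim is to give a simpler one. The three theorems below
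contain the four theorems of \cite{HS}, whose numbering we take from the arXiv
version. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\Rp)$, and
$n'=\frac n{n-1}$.

\begin{theorem}\label{T1}
For $a\in L^2_\sigma$ and $b\in L^1\cap L^2$, problem \eqref{B} has a weak
solution such that, for $t>0$,
\begin{equation}\label{w1}
\|\theta(t)\|_2\le C(1+t)^{-\frac n4},\qquad
\|u(t)\|_2\le
\begin{cases}
C(1+t)^{\frac14},&n=3,\\ C\log(2+t),&n=4,\\ C,&n\ge5.
\end{cases}
\end{equation}
There is an absolute constant $\delta>0$ with the following property. If
\begin{equation}\label{H}
x_nb\in L^1,\qquad\text{and}\quad\|b\|_1\le\delta\ \text{ in case }n=3,
\end{equation}
then
\begin{equation}\label{w2}
\|\theta(t)\|_2\le C(1+t)^{-\frac{n+2}4},\qquad\lim_{t\to\infty}\|u(t)\|_2=0 .
\end{equation}
If, in addition, $a\in L^{n'}$, then
\begin{equation}\label{w3}
\|u(t)\|_2\le C(1+t)^{-\frac{n-2}4}.
\end{equation}
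\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HS}. There the exponent in \eqref{w3} is
$-\frac{n-2}4+\epsilon$, and the case $\epsilon=0$ is left open in Remark 1.3. The
factor $\log(1+t)$ printed there for $n=4$ must be read as $\log(2+t)$ near $t=0$.
\end{remark}

\begin{theorem}\label{T2}
There is $\epsilon_0=\epsilon_0(n)>0$ such that, if $a\in L^n_\sigma$,
$b\in L^{n/3}$ and $\epsilon:=\|a\|_n+\|b\|_{n/3}\le\epsilon_0$, then \eqref{B} has
a strong solution satisfying
\begin{equation}\label{s1}
\|\partial_t^j\nabla^ku(t)\|_q+t\,\|\partial_t^j\nabla^k\theta(t)\|_q
\le C\epsilon\,t^{-j-\frac k2-\frac n2(\frac1n-\frac1q)}
\end{equation}
for $j,k\ge0$, $n\le q\le\infty$ and $t>0$, with $C=C(n,j,k,q)$. If also
$a,b\in L^2$, this solution is a weak solution and belongs to
$C^\infty((0,\infty);H^k\cap H^1_0)$ for all $k$.
\end{theorem}

\begin{theorem}\label{T3}
In Theorem \ref{T2}, suppose further that $a\in L^{n'}$ and $(1+x_n)b\in L^1$.
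Then, for $j,k\ge0$ and $t>0$,
\begin{align}
\|\partial_t^j\nabla^ku(t)\|_q&\le Ct^{-j-\frac{k-1}2-\frac n2(1-\frac1q)},
&&n'\le q\le\infty,\label{s2}\\
\|\partial_t^j\nabla^k\theta(t)\|_q&\le Ct^{-j-\frac{k+1}2-\frac n2(1-\frac1q)},
&&1\le q\le\infty,\label{s3}\\
\|Au(t)\|_q+\|\nabla p(t)\|_q&\le Ct^{-\frac12-\frac n2(1-\frac1q)},
&&n'\le q<\infty,\label{s4}
\end{align}
where $A$ is the Stokes operator.
\end{theorem}

\begin{remark}
Theorem \ref{T2} contains \cite[Theorem 1.5]{HS}, and Theorem \ref{T3} contains
\cite[Theorems 1.6 and 1.7]{HS}. The bounds of \cite{HS} for $\|\nabla^2u\|_\infty$
and $\|\nabla^3\theta\|_q$ assume $x_n^2b\in L^1$, $x_nb\in L^\infty$ and $t\ge1$,
none of which is needed here. The first of these bounds is improved from
$t^{-\frac n2+\epsilon}$ to $t^{-\frac{n+1}2}$.
\end{remark}

In \cite{HS} the rates for weak solutions are reached by repeatedly improving the
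exponents, and each derivative of the strong solution has its own proof. The
second derivatives require time regularity of fractional powers of $A$, a
decomposition of the Helmholtz projection through the Neumann problem, and several
weighted estimates. Two observations replace these steps.

First, the moment $\|x_n\theta\|_1$ controls both the decay of $\theta$ and the
effect of buoyancy on $u$, and it is itself bounded by a linear Gronwall
inequality. Second, Kato's iteration works unchanged for complex times. For a
solution holomorphic in time, $\partial_tu$ is no larger than $u$ by Cauchy's
formula. At each time, \eqref{B} is then an elliptic system which gains one
derivative after another, and scaling supplies the powers of $t$.

The individual tools are known. Lemma \ref{split} is a semigroup form of the
Fourier splitting method \cite{Sc,Wi,BM}, which \cite{HS} also use. The pairing of
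the energy with the mass is due to Nash \cite{Na}; its version with the first
moment, for the heat equation in a half space, is presented in
\cite[Section 2]{BMM}. The retarded drift is taken from \cite{CKN}, as in
\cite{BrS}. Our fixed point norms are of Kato's type \cite{Ka}, close to those of
\cite{BrM}. Complex time is a classical device for the Navier--Stokes equations
\cite{Ma,Gi,FT}; for time analyticity in the half space see \cite{DP}. Apart from
textbook material, we quote only the linear facts (S1) and (S2) of Section 2.

\subsection{Notation and definitions}

All function spaces are over $\Rp$. The norm of $W^{k,q}$ is $\|\cdot\|_{k,q}$, and
$\langle f,g\rangle=\int f\cdot g$. The space $L^q_\sigma$ is the closure in $L^q$
of the set $C^\infty_{0,\sigma}$ of solenoidal test fields. Horizontal derivatives
are denoted by $\nabla'$ and $\Delta'$. For scalar or vector $f$ we put
$\dv(v\otimes f)=\sum_l\partial_l(v_lf)$, which equals $v\cdot\nabla f$ when
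$\dv v=0$.

\begin{definition}
A \emph{weak solution} is a pair $(u,\theta)$ that lies in
$L^\infty(0,T;L^2_\sigma\times L^2)\cap L^2(0,T;H^1_0)$ for every $T$ and satisfies
\begin{align*}
\int_0^\infty\big(-\langle u,\partial_t\phi\rangle+\langle\nabla u,\nabla\phi\rangle
+\langle u\cdot\nabla u-\theta e_n,\phi\rangle\big)\,dt&=\langle a,\phi(0)\rangle,\\
\int_0^\infty\big(-\langle\theta,\partial_t\psi\rangle+\langle\nabla\theta,\nabla\psi\rangle
+\langle u\cdot\nabla\theta,\psi\rangle\big)\,dt&=\langle b,\psi(0)\rangle
\end{align*}
for all $\phi\in C_0^\infty([0,\infty);C^\infty_{0,\sigma})$ and
$\psi\in C_0^\infty([0,\infty);C_0^\infty)$. A \emph{strong solution} is a solution
of the Duhamel equations \eqref{mild} which is smooth on
$\overline{\Rp}\times(0,\infty)$ and satisfies the differential equations and
boundary conditions of \eqref{B} classically.
\end{definition}

The definition of a strong solution in \cite{HS} also mentions $H^1$ and $H^2$
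bounds. These can be expected only for square integrable data and positive times,
and the last sentence of Theorem \ref{T2} provides them in that case.

\section{Decay of weak and strong solutions}

Let $P$ be the Helmholtz projection and $A=-P\Delta$ the Stokes operator. The
following holds for $1<q<\infty$; see \cite{BM,FS,DHP} for (S1) and \cite{BM} for
(S2).
\begin{itemize}
\item[(S1)] $P$ is bounded on $L^q$. The domain of $A$ in $L^q_\sigma$ is
$W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$, and $\|\nabla^2w\|_q\le C\|Aw\|_q$ on it.
The semigroup $e^{-zA}$ is holomorphic for $\operatorname{Re}z>0$ and bounded in
every smaller sector. These operators are consistent for different $q$, and
symmetric with respect to $\langle\cdot,\cdot\rangle$.
\item[(S2)] $D(A^{1/2})=W^{1,q}_0\cap L^q_\sigma$, and
$\|\nabla w\|_q\le C\|A^{1/2}w\|_q$ on this space.
\end{itemize}
By odd reflection, the Dirichlet Laplacian has the analogous properties. Its
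semigroup $E(z)$ has the kernel $G_z(x'-y',x_n-y_n)-G_z(x'-y',x_n+y_n)$, where
$G_z(x)=(4\pi z)^{-n/2}e^{-|x|^2/4z}$.

We let $S(z)$ stand for $e^{-zA}P$ on vector fields and for $E(z)$ on scalars. The
operator $S(z)\dv$ is defined by
$\langle S(z)\dv f,\phi\rangle=-\langle f,\nabla S(z)\phi\rangle$, and $\dv^0$ is
the identity. Put
\[
\Sigma=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\pi/4\}.
\]

\begin{lemma}\label{lin}
Let $z\in\Sigma$, $i\in\{0,1\}$, $1\le r\le q\le\infty$ and $r<\infty$, with $q>1$
in the Stokes case. Then
\begin{align}
\|S(z)\dv^if\|_q&\le C|z|^{-\frac i2-\frac n2(\frac1r-\frac1q)}\|f\|_r,\label{l1}\\
\|S(z)f\|_q&\le C|z|^{-\frac12-\frac n2(1-\frac1q)}\|x_nf\|_1.\label{l2}
\end{align}
\end{lemma}

\begin{proof}
By (S1), $\|S(z)\phi\|_r+|z|\,\|\nabla^2S(z)\phi\|_r\le C\|\phi\|_r$ for
$1<r<\infty$. The Gagliardo--Nirenberg inequality \cite{Ni} and the semigroup law
give the usual bounds
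\[
\|\nabla^iS(z)\phi\|_q\le C|z|^{-\frac i2-\frac n2(\frac1r-\frac1q)}\|\phi\|_r,
\qquad1<r<\infty,\quad r\le q\le\infty .
\]
For $E(z)$ the kernel gives them for $r=q=\infty$ too. When $q<\infty$, \eqref{l1}
is the dual statement. So is \eqref{l2}, because $S(z)\phi$ vanishes on the
boundary and hence $|S(z)\phi|\le x_n\|\nabla S(z)\phi\|_\infty$. For $q=\infty$,
write $S(z)=S(z/2)S(z/2)$.
\end{proof}

We construct weak solutions as limits, for $h\to0$, of the solutions of
\begin{equation}\label{app}
\partial_t\theta-\Delta\theta+v\cdot\nabla\theta=0,\qquad
\partial_tu+Au+P(v\cdot\nabla u)=P(\theta e_n),\qquad v(t)=e^{-hA}u(t-h),
\end{equation}
with the initial and boundary conditions of \eqref{B}, and $u(t)=0$ for $t<0$. On
each interval $[lh,(l+1)h]$ the drift $v$ is already known, solenoidal, and bounded
by \eqref{l1}. So the problem is linear there, and \eqref{app} has a unique
variational solution in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$ for every $T$. It
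satisfies Duhamel's formula and
\begin{equation}\label{en}
\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2\le2g\|w\|_2
\qquad\text{for }(w,g)=(\theta,0)\text{ and }(w,g)=(u,\|\theta\|_2).
\end{equation}

\begin{lemma}\label{split}
For both pairs in \eqref{en},
\[
\|w(t)\|_2^2\le(n+1)\int_0^1s^{n-1}\ell(st)^2\,ds,\qquad\text{where}\quad
\ell(t)=\big\|S\big(\tfrac t{n+1}\big)w(t)\big\|_2+tg(t).
\]
\end{lemma}

\begin{proof}
Since $1-e^{-2\tau\mu}\le2\tau\mu$, the spectral theorem gives
$\|w\|_2^2-\|S(\tau)w\|_2^2\le2\tau\|\nabla w\|_2^2$. Insert this in \eqref{en}
with $\tau=\frac t{n+1}$, and use $2g\|w\|_2\le t^{-1}\|w\|_2^2+tg^2$. The result
is $\frac d{dt}(t^n\|w\|_2^2)\le(n+1)t^{n-1}\ell(t)^2$. Now integrate.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} We first estimate the solution of
\eqref{app}, with constants independent of $h$. Put
\[
K(t)=\|a\|_2+\int_0^t\|\theta\|_2\,ds,\qquad
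m(t)=\|x_nb\|_1+\int_0^tK\|\theta\|_2\,ds .
\]
Both functions are nondecreasing ($m=\infty$ if $x_nb\notin L^1$). By \eqref{en},
$\|\theta(t)\|_2\le\|b\|_2$, and $\|u(t)\|_2$ and $\|v(t)\|_2$ are at most $K(t)$.

\medskip\noindent{\bf Mass and moment of $\theta$.} Let
$0\le\varphi\in W^{2,\infty}\cap H^2$ and $\beta(y)=(y^2+\kappa^2)^{1/2}-\kappa$.
Test the equation for $\theta$ with $\beta'(\theta)\varphi$, drop the term
containing $\beta''\ge0$, and let $\kappa\to0$. There are no boundary terms, as
$\beta(0)=\beta'(0)=0$, and we get
\[
\int|\theta(t)|\varphi\le\int|b|\varphi
+\int_0^t\!\!\int|\theta|\,(\Delta\varphi+v\cdot\nabla\varphi).
\]
Let $\rho=\exp(-\eta\sqrt{1+|x|^2})$ with $0<\eta<1$. Then
\[
|\nabla\rho|+|\Delta\rho|\le C\eta\rho,\qquad
|\nabla(x_n\rho)|\le1,\qquad|\Delta(x_n\rho)|\le C\eta .
\]
Take $\varphi=\rho$, apply Gronwall's lemma ($v$ is bounded for fixed $h$) and let
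$\eta\to0$. Then take $\varphi=x_n\rho$ and let $\eta\to0$. This gives, in turn,
\begin{equation}\label{mom}
\|\theta(t)\|_1\le\|b\|_1,\qquad\|x_n\theta(t)\|_1\le m(t).
\end{equation}

\noindent{\bf Decay of $\theta$.} In Lemma \ref{split} for $w=\theta$, bound $\ell$
by \eqref{mom} and either \eqref{l1} or \eqref{l2}. Since $n>\frac{n+2}2$, the
integral over $s$ converges in both cases, and
\begin{equation}\label{th}
\|\theta(t)\|_2\le C_n\|b\|_1\,t^{-\frac n4},\qquad
\|\theta(t)\|_2\le C_n\,m(t)\,t^{-\frac{n+2}4}.
\end{equation}
The first bound and $\|\theta\|_2\le\|b\|_2$ give \eqref{w1}, with $K$ in place of
$\|u\|_2$.

Now assume \eqref{H}. The second bound gives $m'\le C_nKt^{-\frac{n+2}4}m$, so that
\begin{equation}\label{gr}
m(t)\le m(1)\exp\Big(C_n\int_1^tK(s)s^{-\frac{n+2}4}\,ds\Big),\qquad t\ge1,
\end{equation}
where $m(1)\le C$. If $n\ge4$, the integral is bounded by \eqref{w1}. If $n=3$,
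then $K(s)\le\|a\|_2+4C_3\|b\|_1s^{1/4}$, and \eqref{gr} gives $m(t)\le Ct^{1/8}$
provided $\|b\|_1\le\delta:=(32C_3^2)^{-1}$. Hence
$\|\theta(t)\|_2\le Ct^{-9/8}$ for $t\ge1$. So $K$ is bounded, and the integral in
\eqref{gr} is bounded in this case too. In every dimension we conclude that
\begin{equation}\label{Km}
m(t)\le C,\qquad\|\theta(t)\|_2\le C(1+t)^{-\frac{n+2}4},\qquad K(t)\le C .
\end{equation}

\noindent{\bf Decay of $u$.} With $\tau=\frac t{n+1}$, Duhamel's formula reads
\[
S(\tau)u(t)=e^{-(t+\tau)A}a+\int_0^tS(t+\tau-s)\big(\theta e_n-\dv(v\otimes u)\big)(s)\,ds .
\]
By Lemma \ref{lin}, the $L^2$ norm of the integrand is at most
$C\tau^{-\frac{n+2}4}(m+K^2)$. Therefore \eqref{Km} gives
$\ell(t)\le\|e^{-tA}a\|_2+Ct^{-\frac{n-2}4}$, and Lemma \ref{split} yields
\begin{equation}\label{ud}
\|u(t)\|_2^2\le C\int_0^1s^{n-1}\|e^{-stA}a\|_2^2\,ds+Ct^{-\frac{n-2}2}.
\end{equation}
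The right side tends to zero, because $A$ is injective and so
$\|e^{-tA}a\|_2\to0$. If $a\in L^{n'}$, then $\|e^{-tA}a\|_2\le Ct^{-\frac{n-2}4}$
by \eqref{l1}, and \eqref{w3} follows from \eqref{ud} and $K\le C$.

\medskip\noindent{\bf The limit $h\to0$.} Write $u_h,\theta_h,v_h$ for the solution
of \eqref{app}. By \eqref{en}, $(u_h,\theta_h)$ is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. By \eqref{app}, the functions
$\langle u_h,\phi\rangle$ and $\langle\theta_h,\psi\rangle$ are Lipschitz on
$[0,T]$, uniformly in $h$, for fixed $\phi\in C^\infty_{0,\sigma}$ and
$\psi\in C_0^\infty$. The theorems of Arzel\`a--Ascoli and Rellich give a sequence
$h\to0$ along which $(u_h,\theta_h)$ converges to some $(u,\theta)$ weakly in $L^2$,
locally uniformly in $t$, and strongly in $L^2_{\rm loc}$ of space-time. Moreover
$\langle v_h(t),\phi\rangle=\langle u_h(t-h),e^{-hA}\phi\rangle\to\langle u(t),\phi\rangle$.
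Hence $v_h\otimes u_h$ and $v_h\theta_h$ converge as distributions to $u\otimes u$
and $u\theta$, and $(u,\theta)$ is a weak solution. It inherits \eqref{w1},
\eqref{w3}, \eqref{ud} and the bound for $\theta$ in \eqref{Km}, by lower
semicontinuity. \qed

\bigskip
We turn to strong solutions. For holomorphic $f:\Sigma\to L^r\cap L^\infty$ let
\[
[f]_r(z)=\|f(z)\|_r+|z|^{\frac n{2r}}\|f(z)\|_\infty,\qquad
\|f\|_{X_r^\gamma}=\sup_{z\in\Sigma}|z|^\gamma[f]_r(z),
\]
and let $X_r^\gamma$ be the Banach space defined by this norm. By interpolation,
\begin{equation}\label{int}
\|f(z)\|_q\le|z|^{-\frac n2(\frac1r-\frac1q)}[f]_r(z),\qquad r\le q\le\infty .
\end{equation}
Duhamel integrals are taken along rays:
\[
I_if(z)=z\int_0^1S\big((1-s)z\big)\dv^if(sz)\,ds,\qquad i=0,1.
\]
The integrand is holomorphic in $z$. So is $I_if$ whenever the following bound
converges locally uniformly, as it does in each use below.

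\begin{lemma}\label{duh}
Let $1\le r\le q\le n$, with $q>1$ in the Stokes case. Then
\[
[I_if]_q(z)\le C|z|^{1-\frac i2-\frac n2(\frac1r-\frac1q)}
\int_0^1(1-s)^{-\frac34}[f]_r(sz)\,ds .
\]
\end{lemma}

\begin{proof}
For $s\le\frac12$, use \eqref{l1} from $L^r$ to $L^q$ and from $L^r$ to $L^\infty$.
For $s>\frac12$, use \eqref{l1} from $L^q$ to $L^q$ and from $L^{2n}$ to
$L^\infty$, followed by \eqref{int}. The worst singularity is
$(1-s)^{-\frac i2-\frac14}$.
\end{proof}

Put $B\theta=I_0(\theta e_n)$ and $T_vf=-I_1(v\otimes f)$. Since
$[v\otimes f]_r(z)\le|z|^{-1/2}\|v\|_{X_n^0}[f]_r(z)$, Lemma \ref{duh} gives
\begin{equation}\label{T}
\|T_vf\|_{X_r^\gamma}\le C(n,r)\,\|v\|_{X_n^0}\|f\|_{X_r^\gamma},
\qquad\gamma\le\tfrac13,\quad1\le r\le n,
\end{equation}
where $r>1$ if $f$ is a vector field. It also shows that
\begin{equation}\label{Bb}
B:X^0_{n/3}\to X^0_n,\qquad B:X_2^0\to X_2^{-1},\qquad
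B:X_1^\gamma\to X_{n'}^{\gamma-\frac12}\quad(\gamma<1)
\end{equation}
are bounded. With $u_0=e^{-zA}a$ and $\theta_0=E(z)b$, the Duhamel form of
\eqref{B} is
\begin{equation}\label{mild}
u=u_0+B\theta+T_uu,\qquad\theta=\theta_0+T_u\theta .
\end{equation}

\begin{proposition}\label{P}
If $\epsilon=\|a\|_n+\|b\|_{n/3}\le\epsilon_0(n)$, then \eqref{mild} has a solution,
real for real $z$, with
$\|u\|_{X_n^0}+\|\theta\|_{X^0_{n/3}}\le C\epsilon\le1$. Furthermore:
\begin{itemize}
\item[\rm(i)] if $a,b\in L^2$, then $\theta\in X_2^0$ and $u\in X_2^0+X_2^{-1}$;
\item[\rm(ii)] if $a\in L^{n'}$ and $(1+x_n)b\in L^1$, then
$\theta\in X_1^{1/2}$ and $u\in X^0_{n'}$.
\end{itemize}
\end{proposition}

\begin{proof}
Give $X_n^0\times X^0_{n/3}$ the norm
$\|u\|_{X_n^0}+2\|B\|\,\|\theta\|_{X^0_{n/3}}$, where $\|B\|$ refers to the first
map in \eqref{Bb}. The right side of \eqref{mild} consists of a constant term of
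norm at most $C_0\epsilon$, by \eqref{l1}, a linear term of norm at most
$\frac12$, and a bounded quadratic term, by \eqref{T}. For small $\epsilon$ it is a
contraction of the ball of radius $4C_0\epsilon$. Its fixed point is the limit of
the Picard iterates (the same iterates as in \cite{HS}), which are real for real
$z$.

By \eqref{T} we may choose $\epsilon_0$ so that $T_u$ has norm at most $\frac12$ on
$X_r^\gamma$ for all $\gamma\le\frac13$ and $r\in\{1,n',2,\frac n3,n\}$, with $r>1$
for vector fields. Then
\begin{equation}\label{neu}
\theta=\sum_{l\ge0}T_u^l\theta_0,\qquad
u=\sum_{l\ge0}T_u^lu_0+\sum_{l\ge0}T_u^lB\theta ,
\end{equation}
and each series converges in every one of these spaces that contains its first
term. Together with \eqref{l1} and \eqref{Bb}, this proves (i).

In case (ii), Lemma \ref{lin} gives $u_0\in X^0_{n'}$ and
$\theta_0\in X_1^0\cap X_1^{1/2}\subset X_1^{1/3}$. By \eqref{neu} and \eqref{Bb},
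$\theta\in X_1^{1/3}$ and $u\in X^0_{n'}+X_{n'}^{-1/6}$. Thus, for $|z|\ge1$,
\[
\|u(z)\|_\infty\le C|z|^{\frac16-\frac{n-1}2}\le C|z|^{-\frac56},
\]
while $\|u(z)\|_\infty\le|z|^{-1/2}$ for all $z$. It follows that
\[
[u\theta]_1(z)\le C\omega(|z|),\qquad\omega(t)=\min\{t^{-\frac56},t^{-\frac76}\}.
\]
The function $\omega$ is integrable on $(0,\infty)$ and at most $1/t$. Splitting
the integral in Lemma \ref{duh} at $s=\frac12$, we obtain
$[T_u\theta]_1(z)\le C|z|^{-1/2}$. Hence $\theta=\theta_0+T_u\theta\in X_1^{1/2}$.
Now $B\theta\in X^0_{n'}$ by \eqref{Bb}, and $u\in X^0_{n'}$ by \eqref{neu}.
\end{proof}

\section{Decay of the derivatives}

Let $R$ denote $(1+A)^{-1}P$ on vector fields and the Dirichlet resolvent
$(1-\Delta)^{-1}$ on scalars. As before, $R\dv$ is defined by duality. The next
lemma is standard elliptic regularity; we include the proof.

\begin{lemma}\label{ell}
For $k\ge0$ and $1<q<\infty$,
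\[
\|Rf\|_{k+2,q}\le C\|f\|_{k,q},\qquad\|R\dv f\|_{k+1,q}\le C\|f\|_{k,q}.
\]
For scalar $f$ we also have $\|Rf\|_{k+1,1}\le C\|f\|_{k,1}$.
\end{lemma}

\begin{proof}
For $k=0$ the first estimate follows from (S1). Assume it for $k$, and let
$f\in W^{k+1,q}$ and $w=Rf$. Since $R$ commutes with horizontal translations,
$\nabla'w=R\nabla'f$ is bounded in $W^{k+2,q}$. Only the purely vertical
derivatives remain. In the scalar case they are given by
$\partial_n^2w=w-\Delta'w-f$. In the Stokes case, $\dv w=0$ and $w-\Delta w-f$ is a
gradient, so
\[
\partial_nw_n=-\sum_{l<n}\partial_lw_l,\qquad
\partial_n(w_l-\Delta w_l-f_l)=\partial_l(w_n-\Delta w_n-f_n)\quad(l<n).
\]
These identities bound $\partial_n^3w$ in $W^{k,q}$, which completes the induction.
The scalar induction also proves the $L^1$ estimate. Its case $k=0$ follows from
$R=\int_0^\infty e^{-t}E(t)\,dt$ and the kernel bounds
$\|\nabla^iE(t)f\|_1\le Ct^{-i/2}\|f\|_1$.

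For $k\ge1$ the second estimate follows from the first. For $k=0$ write $R=Q^2$,
with $Q=(1+A)^{-1/2}P$ or $(1-\Delta)^{-1/2}$. By (S2), $Q$ maps $L^q$ to
$W_0^{1,q}$ for every $1<q<\infty$. By duality, $Q\dv$ is bounded on $L^q$.
\end{proof}

We shall use the product inequality
\begin{equation}\label{prod}
\|fg\|_{k,q}\le C\big(\|f\|_\infty\|g\|_{k,q}+\|g\|_\infty\|f\|_{k,q}\big),
\end{equation}
a well known consequence of the Leibniz rule and the Gagliardo--Nirenberg
inequality. Consider the shrinking discs
$D_k=\{|z-1|\le2^{-k-1}\}\subset\Sigma$, and put
\[
N_{k,q}(f)=\sup_{z\in D_k}\|f(z)\|_{k,q}.
\]

\begin{lemma}\label{smooth}
Let $U=(u,\theta)$ solve \eqref{mild}, with
$\|u\|_{X_n^0}+\|\theta\|_{X^0_{n/3}}\le1$. Then, for $k\ge0$ and $1<q<\infty$,
\[
N_{k,q}(U)\le CN_{0,q}(U),\qquad
N_{k,1}(\theta)\le C\big(N_{0,1}(\theta)+N_{0,n'}(U)\big),
\]
where $C$ depends only on $n$, $k$ and $q$.
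\end{lemma}

\begin{proof}
Differentiating \eqref{mild} against $\phi\in D(A)\subset L^{n'}_\sigma$ gives
\[
\langle\partial_zu,\phi\rangle+\langle u,A\phi\rangle
=\langle\theta e_n,\phi\rangle+\langle u\otimes u,\nabla\phi\rangle ,
\]
and there is a similar identity for $\theta$. Taking test functions of the form
$R\psi$, we find that
\begin{equation}\label{stat}
u=R(u-\partial_zu+\theta e_n)-R\dv(u\otimes u),\qquad
\theta=R(\theta-\partial_z\theta)-R\dv(u\theta)
\end{equation}
in $L^n$, for each $z\in\Sigma$. By hypothesis $\|U\|_\infty+\|U\|_n\le C$ on
$D_0$. So \eqref{prod} and Cauchy's formula give
\[
\|u\otimes U\|_{k,q}+\|\partial_zU\|_{k,q}\le CN_{k,q}(U)\qquad\text{on }D_{k+1}.
\]
Lemma \ref{ell}, applied to \eqref{stat}, now yields
$N_{k+1,q}(U)\le CN_{k,q}(U)$. This proves the first estimate.

Using it with $q=n'$ and $q=n$, we have on $D_{k+1}$
\[
\|u\cdot\nabla\theta\|_{k,1}\le C\|u\|_{k,n'}\|\theta\|_{k+1,n}\le CN_{0,n'}(U).
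\]
Since $\theta=R(\theta-\partial_z\theta-u\cdot\nabla\theta)$, Cauchy's formula and
the $L^1$ part of Lemma \ref{ell} give
$N_{k+1,1}(\theta)\le CN_{k,1}(\theta)+CN_{0,n'}(U)$. The second estimate follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Let $U=(u,\theta)$ be given by
Proposition \ref{P}. Fix $t>0$, put $\lambda=\sqrt t$, and define
$U_\lambda=(u_\lambda,\theta_\lambda)$ by
\[
u_\lambda(x,z)=\lambda u(\lambda x,\lambda^2z),\qquad
\theta_\lambda(x,z)=\lambda^3\theta(\lambda x,\lambda^2z).
\]
This pair solves \eqref{mild} with rescaled data, and has the same norms in
$X_n^0\times X^0_{n/3}$ as $U$. So Lemma \ref{smooth} applies to it, with constants
independent of $t$. Undoing the scaling, and using Cauchy's formula and the Sobolev
embedding $W^{n+1,r}\subset L^q$, we get for $1\le r\le q\le\infty$
\begin{equation}\label{sc}
\begin{aligned}
\|\partial_t^j\nabla^ku(t)\|_q&\le Ct^{-j-\frac{k+1}2+\frac n{2q}}N_{k+n+1,r}(u_\lambda),\\
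\|\partial_t^j\nabla^k\theta(t)\|_q&\le Ct^{-j-\frac{k+3}2+\frac n{2q}}N_{k+n+1,r}(\theta_\lambda).
\end{aligned}
\end{equation}
Take $r=n$. By Lemma \ref{smooth} and \eqref{int},
$N_{k+n+1,n}(U_\lambda)\le CN_{0,n}(U_\lambda)\le C\epsilon$. This proves
\eqref{s1}.

In particular $U$ is smooth for $t>0$. By \eqref{stat}, $U$ vanishes on the
boundary, $\dv u=0$, and the equations \eqref{B} hold with
$\nabla p=(I-P)(\Delta u-u\cdot\nabla u+\theta e_n)$. Thus $U$ is a strong
solution.

Finally let $a,b\in L^2$. By Proposition \ref{P}(i), $U$ is bounded in $L^2$ on
bounded subsets of $\Sigma$. Lemma \ref{smooth} with $q=2$ then gives
$U\in C^\infty((0,\infty);H^k\cap H^1_0)$. So \eqref{en} holds for $t>0$, and shows
that $\nabla U\in L^2(0,T;L^2)$. For $t\le1$, $f\in\{u,\theta\}$ and a test
function $\phi$, solenoidal if $f=u$, we have $\|B\theta(t)\|_2\le Ct$ and
\[
|\langle T_uf(t),\phi\rangle|\le\|\nabla\phi\|_2\int_0^t\|u\|_\infty\|f\|_2\,ds
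\le C\sqrt t\,\|\nabla\phi\|_2 .
\]
Hence $U(t)\to(a,b)$ weakly in $L^2$ as $t\to0$, and $U$ is a weak solution. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{T3}.} By Proposition \ref{P}(ii), for
$z\in D_0$,
\[
[u_\lambda]_{n'}(z)=\lambda^{2-n}[u]_{n'}(\lambda^2z)\le C\lambda^{2-n},\qquad
[\theta_\lambda]_1(z)=\lambda^{3-n}[\theta]_1(\lambda^2z)\le C\lambda^{2-n}.
\]
Lemma \ref{smooth} therefore gives
$N_{k,n'}(u_\lambda)+N_{k,1}(\theta_\lambda)\le Ct^{1-\frac n2}$ for every $k$.
Inserting this in \eqref{sc}, with $r=n'$ for $u$ and $r=1$ for $\theta$, we obtain
\eqref{s2} and \eqref{s3}. Since $P$ is bounded on $L^q$,
\[
\|Au\|_q+\|\nabla p\|_q\le C\big(\|\nabla^2u\|_q+\|u\|_\infty\|\nabla u\|_q+\|\theta\|_q\big),
\]
and \eqref{s4} follows from \eqref{s2}, \eqref{s3} and
$\|u(t)\|_\infty\le t^{-1/2}$. \qed

\end{document}
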